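\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem*{HT}{Hall's Theorem}
\newtheorem*{OLOC}{On-Line Ohba's Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{phase}{Phase}

\newcommand{\ch}{\operatorname{ch}}

\title{A Short Proof of Ohba's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{choice number} $\ch(G)$ is the least $k$ for which $G$ can be properly coloured from arbitrary lists of $k$ colours placed at its vertices. Ohba conjectured, and Noel, Reed and Wu proved, that every graph $G$ with at most $2\chi(G)+1$ vertices has $\ch(G)=\chi(G)$. We give a much shorter proof, which assumes only Hall's Theorem. It consists of a matching argument, a greedy colouring and two double counts.
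\end{abstract}

\section{Introduction}

\begin{quote}
\small\emph{It is an error to believe that rigor in the proof is the enemy of simplicity.}\\
\hspace*{\fill}David Hilbert, \emph{Mathematical Problems}
\end{quote}

Graph colouring has many theorems that take one line to state and many pages to prove. This paper shortens the proof of one of them. It belongs to the theory of \emph{choosability}, begun by Vizing~\cite{Vizing} and by Erd\H{o}s, Rubin and Taylor~\cite{ERT}, in which every vertex $v$ of a graph $G$ comes with its own list $L(v)$ of \emph{available} colours. A proper colouring is \emph{acceptable} if it gives each vertex an available colour. The graph is \emph{$k$-choosable} if all assignments of lists of size $k$ admit an acceptable colouring, and $\ch(G)$ is the least such $k$.

Identical lists show that $\ch(G)\geq\chi(G)$, and the gap can be arbitrarily large, even for bipartite graphs~\cite{ERT}. Ohba~\cite{Ohba} conjectured that there is no gap when $G$ has few vertices. His conjecture was proved by Noel, Reed and Wu~\cite{NRW}, and their proof is the main subject of Noel's thesis~\cite{Noel}.

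\begin{thm}[Noel, Reed and Wu~\cite{NRW}]
\label{main}
Every graph $G$ with at most $2\chi(G)+1$ vertices satisfies $\ch(G)=\chi(G)$.
\end{thm}

In Section~\ref{background} we review earlier work and say what our proof takes from it. Section~\ref{theproof} contains the whole proof. We close in Section~\ref{concl} with an algorithmic remark and an open problem.

\section{Background}
\label{background}

The bound in Theorem~\ref{main} is sharp: for each even $k$, Enomoto, Ohba, Ota and Sakamoto~\cite{EOOS} gave complete $k$-partite graphs on $2k+2$ vertices which are not $k$-choosable. Before the conjecture was settled, Reed and Sudakov proved it for graphs on at most $\frac53\chi-\frac43$ vertices~\cite{RS1} and on at most $(2-o(1))\chi$ vertices~\cite{RS2}. Kostochka, Stiebitz and Woodall~\cite{KSW} proved it for graphs of stability number at most $5$. Theorem~\ref{main} has since been strengthened by Noel, West, Wu and Zhu~\cite{NWWZ} and by Zhu and Zhu~\cite{ZZ}. Both papers use it as an ingredient, and we know of no earlier proof other than that of~\cite{NRW,Noel}.

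That proof declares a colour \emph{frequent} if it lies in many lists, or in the lists of many one-vertex parts. It shows that a colouring can be repaired if its only faults are single uses of frequent colours, and that such a \emph{near-acceptable} colouring exists if there are enough frequent colours. The remaining task is to find these colours. For this, one enlarges the lists until they are maximal, characterizes the frequent colours, reruns the repair argument for an extremal infrequent colour, and combines a series of estimates~\cite[Sections~4.5 and~4.6]{Noel}.

We keep the plan of building a near-acceptable colouring and repairing it, and simplify the argument in three ways.
\begin{itemize}
\item We let the faulty colours come from an \emph{arbitrary} set. The repair argument is run once, without cases, and its failure is recorded as a set $R$ of colours which we call an obstruction.
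\item We count with the size of $R$, in place of a fixed threshold for frequency. A single inequality then shows both that $R$ is small and that it contains the lists of many one-vertex parts. This removes the maximal lists, the characterization and the estimates described above.
\item We analyse the greedy colouring through one inequality, with no ordering of the parts.
\end{itemize}

The following ideas are not ours. The reductions in Section~\ref{mce} appear in~\cite{NRW}, and Corollary~\ref{inj} goes back to Kierstead~\cite{Kierstead} and to Reed and Sudakov~\cite{RS1,RS2}. The proof of Lemma~\ref{hall} adapts the repair argument of~\cite{NRW}. The three phases in Lemma~\ref{greedy}, the preference for untouched parts, and the device of reserving a colour for each one-vertex part also come from that paper, and both of our double counts have relatives there. Everything that we use is proved below, apart from the following theorem.

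\begin{HT}[\cite{Hall}]
Distinct representatives can be chosen from finite sets $A_1,\dots,A_r$ if and only if $\left|\bigcup_{i\in I}A_i\right|\geq|I|$ for all $I\subseteq\{1,\dots,r\}$.
\end{HT}

\section{The Proof}
\label{theproof}

It suffices to show that every $k$-colourable graph on at most $2k+1$ vertices is $k$-choosable. Suppose not, and take a counterexample $(G,k)$ with $n:=|V(G)|$ as small as possible. Fix lists $L(v)$ of size exactly $k$ which admit no acceptable colouring. We have $n>k$, as otherwise the vertices could be given distinct colours greedily. So $V(G)$ splits into exactly $k$ non-empty stable sets. By adding all edges between these sets, we may take $G$ to be complete $k$-partite.

\begin{defn}
A vertex which forms a part by itself is a \emph{singleton}, and a part with two or more vertices is \emph{large}. Let $s$ be the number of singletons and $p:=k-s\geq1$ the number of large parts. Put
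\[C:=\bigcup_{v\in V(G)}L(v)\qquad\text{and}\qquad\gamma:=2k+1-|C|.\]
A vertex $v$ \emph{misses} a colour $c\in C$ if $c\notin L(v)$.
\end{defn}

\begin{defn}
For $J\subseteq C$, a proper colouring $f:V(G)\to C$ is \emph{$J$-acceptable} if, whenever $f(v)\notin L(v)$, the colour $f(v)$ belongs to $J$ and is used on no other vertex.
\end{defn}

\begin{defn}
An \emph{obstruction} for a colour $c\in C$ is a set $R\subseteq C-\{c\}$ such that
\begin{enumerate}[label=(O\arabic*),leftmargin=*,labelindent=1em]
\item\label{O1} $|R|\geq k$,
\item\label{O2} more than $|R|$ vertices miss $c$, and
\item\label{O3} fewer than $\gamma$ singletons have an available colour outside $R$.
\end{enumerate}
\end{defn}

Theorem~\ref{main} rests on three lemmas, whose proofs are independent of one another.

\begin{lemma}
\label{hall}
If there is a $J$-acceptable colouring, then some colour of $J$ has an obstruction.
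\end{lemma}

\begin{lemma}
\label{greedy}
For every set $J\subseteq C$ of $p$ colours, there is a $J$-acceptable colouring.
\end{lemma}

\begin{lemma}
\label{count}
There is a set $J\subseteq C$ of $p$ colours, none of which has an obstruction.
\end{lemma}

Applying Lemma~\ref{greedy} and then Lemma~\ref{hall} to the set given by Lemma~\ref{count}, we reach a contradiction. After recording what the minimality of $G$ gives us, we prove the lemmas in order.

\subsection{Consequences of Minimality}
\label{mce}

\begin{prop}
\label{minimal}
Let $S\subsetneq V(G)$, let $D\subseteq C$ and let $\ell\geq0$ be an integer. Suppose that $|S|\leq 2(k-\ell)+1$, that $S$ meets at most $k-\ell$ parts, and that $|L(v)\cap D|\leq\ell$ for all $v\in S$. Then $G[S]$ has an acceptable colouring which avoids $D$.
\end{prop}

\begin{proof}
We may assume that $S\neq\emptyset$, so that $k-\ell\geq1$. By the minimality of $n$, the graph $G[S]$ is $(k-\ell)$-choosable. Colour it from the lists $L(v)-D$.
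\end{proof}

\begin{cor}
\label{cap}
Every colour of $C$ is missed by some vertex of every large part.
\end{cor}

\begin{proof}
If $c$ is available throughout a large part $P$, then colour $P$ with $c$. Proposition~\ref{minimal}, with $S=V(G)-P$, $D=\{c\}$ and $\ell=1$, completes an acceptable colouring of $G$, a contradiction.
\end{proof}

\begin{cor}
\label{inj}
There is an injection $h:C\to V(G)$ with $c\in L(h(c))$ for all $c\in C$. Moreover, $\gamma\geq1$.
\end{cor}

\begin{proof}
For $D\subseteq C$, let $N(D)$ be the set of vertices whose lists meet $D$. If $h$ does not exist, then Hall's Theorem gives a set $D$ with $|N(D)|<|D|$; take a minimal one. By minimality and Hall's Theorem, any $|D|-1$ colours of $D$ can be placed on distinct vertices for which they are available. These vertices make up all of $N(D)$, which is non-empty. The lists of the other vertices avoid $D$, so Proposition~\ref{minimal} with $\ell=0$ completes an acceptable colouring of $G$, a contradiction.

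Thus $h$ exists. It is not a bijection, since its inverse would be an acceptable colouring. Hence $|C|<n\leq2k+1$.
\end{proof}

\subsection{Finding an Obstruction}

\begin{proof}[Proof of Lemma~\ref{hall}]
Among the $J$-acceptable colourings, choose $f$ so that $f(h(c))=c$ holds for as many colours $c$ as possible. If a colour $c$ were unused, then recolouring $h(c)$ with $c$ would give a better choice. So $f$ has exactly $|C|$ colour classes, and at most $n-|C|\leq\gamma$ of them have more than one vertex.

For a colour class $B$, let $L(B):=\bigcap_{v\in B}L(v)$, and for a family $\mathcal B$ of classes, let $L(\mathcal B):=\bigcup_{B\in\mathcal B}L(B)$. Distinct representatives for the sets $L(B)$ would give an acceptable colouring of $G$. So, by Hall's Theorem, some family has $|\mathcal B|>|L(\mathcal B)|$. Choose $\mathcal B$ to maximize $|\mathcal B|-|L(\mathcal B)|$, and put $R:=L(\mathcal B)$.

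Since $|\mathcal B|>|R|$, some class of $\mathcal B$ has a colour $c\notin R$ under $f$. A vertex $v$ of this class misses $c$, so the class is $\{v\}$ and $c\in J$. We show that $R$ is an obstruction for $c$. As $L(v)\subseteq R$, we have~\ref{O1}. Every class of $\mathcal B$ contains a vertex which misses $c$, and this gives~\ref{O2}.

For~\ref{O3}, we try to colour $G$ acceptably. By the choice of $\mathcal B$, every family $\mathcal B'$ disjoint from $\mathcal B$ satisfies $|L(\mathcal B')-R|\geq|\mathcal B'|$. Hall's Theorem therefore lets us colour the classes outside $\mathcal B$ acceptably with colours outside $R$. Let $\ell\leq\gamma$ be the number of classes in $\mathcal B$ with more than one vertex. These keep their colours under $f$, which are available for them and form a set $D\subseteq R$ of size $\ell$.

Let $S$ be the set of remaining vertices. Each of them forms a class of $\mathcal B$ by itself, so its list lies in $R$. In particular $S\neq V(G)$, because $c\notin R$. Also $|S|\leq2k+1-2\ell$. If $S$ met at most $k-\ell$ parts, then Proposition~\ref{minimal} would colour it from $R-D$ and complete an acceptable colouring of $G$. So fewer than $\ell\leq\gamma$ parts are disjoint from $S$. A singleton with an available colour outside $R$ forms such a part, and~\ref{O3} follows.
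\end{proof}

\subsection{A Greedy Procedure}

\begin{proof}[Proof of Lemma~\ref{greedy}]
Since $|J|+s=k$, we can greedily reserve distinct colours $c_x\in L(x)-J$, one for each singleton $x$. Let $F$ consist of $J$ and the reserved colours, so that $|F|=k$. Call a part \emph{untouched} as long as none of its vertices is coloured.

\begin{phase}
Take the colours $c\in C-F$ one at a time. Choose a large part containing as many uncoloured vertices as possible for which $c$ is available, breaking ties in favour of untouched parts. Give $c$ to all such vertices of that part, and let $a_c\geq0$ be their number.
\end{phase}

Let $a:=\sum_{c\in C-F}a_c$, and let $P'$ be the set of vertices of a large part $P$ which are uncoloured after Phase~1. A colour $c\in C-F$ is available for at most $a_c$ vertices of $P'$, and for none of them if it was used in $P$. As $|L(v)|=|F|$ for every $v$, it follows that
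\begin{equation}
\label{loss}
\sum_{v\in P'}|F-L(v)|=\sum_{v\in P'}|L(v)-F|\leq a-|P-P'|.
\end{equation}

\begin{claim}
\label{touched}
If $a\leq k$, then no large part is untouched after Phase~1.
\end{claim}

\begin{proof}
Suppose that $P'=P$. By Corollary~\ref{cap}, the left side of (\ref{loss}) is at least $k$. So $a=k$ and (\ref{loss}) is tight, which means that each $c\in C-F$ is available for exactly $a_c$ vertices of $P$. Thus $P$ was among the best parts at every step, and the rule for ties ensures that no part received two colours.

By Corollary~\ref{cap}, every part still has an uncoloured vertex. Hence $2k+1\geq a+(k-1)+|P|$, and so $|P|=2$. Corollary~\ref{cap} now gives $a_c\leq1$ for all $c$. But then the $k$ coloured vertices lie in $k$ different parts other than $P$, which is impossible.
\end{proof}

\begin{phase}
If $a>k$, do nothing. Otherwise, take the large parts $P$ with $|P'|\geq2$ one at a time, and colour all of $P'$ with an unused colour of $F$ which is available throughout $P'$. Stop when $k+1-a$ parts have been treated, or when none is left.
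\end{phase}

This can be done: by (\ref{loss}) and Claim~\ref{touched}, at least $k-(a-1)$ colours of $F$ are available throughout $P'$.

Let $t$ be the number of colours used in Phase~2. Then at most $k-t$ vertices are still uncoloured. Indeed, if $t\geq k+1-a$, then their number is at most $2k+1-a-2t\leq k-t$. If not, then we ran out of parts, so $t$ parts are fully coloured and every other part has at most one uncoloured vertex.

\begin{phase}
Give each singleton $x$ its reserved colour $c_x$, if that colour is unused. Then give the remaining vertices distinct unused colours of $F$, regardless of their lists.
\end{phase}

At the start of Phase~3, all singletons are uncoloured and $F$ has $k-t$ unused colours. Each vertex consumes one of these, so there are enough of them. After the first step, every unused colour of $F$ lies in $J$. Each colour is used within a single part, and so the resulting colouring is $J$-acceptable.
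\end{proof}

\subsection{Counting the Missed Colours}

\begin{proof}[Proof of Lemma~\ref{count}]
Let $m:=|C|$, and let $J$ consist of $p$ colours which are missed by the fewest vertices. We may suppose that some $c\in J$ has an obstruction $R$, since otherwise we are done. By~\ref{O1}, we can write $|R|=k+\rho$ with $\rho\geq0$.

By~\ref{O2} and the choice of $J$, the colour $c$ and the $m-p$ colours outside $J$ are each missed by at least $k+\rho+1$ vertices. By Corollary~\ref{cap}, the other $p-1$ colours are each missed by at least $p$ vertices. Every vertex misses exactly $m-k$ colours, so
\[(2k+1)(m-k)\geq(m-p+1)(k+\rho+1)+(p-1)p.\]
The left side equals $m(k+1)-k\gamma$, and $k+1-p=s+1$. Rearranging gives
\begin{equation}
\label{key}
(p-1)(s+1)\geq k\gamma+(m-p+1)\rho.
\end{equation}
In particular, $p>1$. We claim that
\begin{equation}
\label{many}
s+1\geq2\gamma+\rho.
\end{equation}
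If $\gamma=1$, then $m=2k$, so both $k$ and $m-p+1$ exceed $p-1$, and (\ref{key}) yields $s+1>1+\rho$. If $\gamma\geq2$, then $m<2k$, so any two lists intersect. By Corollary~\ref{cap}, every large part then has at least three vertices. Thus $k+2p=s+3p\leq2k+1$, which gives $k>2(p-1)$ and $m-p+1>p-1$. Now (\ref{key}) yields $s+1>2\gamma+\rho$. This proves (\ref{many}), which also shows that $\gamma\leq s$.

By~\ref{O3} and (\ref{many}), we can choose a set $X$ of $\gamma+\rho$ singletons whose lists lie in $R$. Each of them misses exactly $\rho$ colours of $R$. A colour of $R$ which is available for fewer than $\gamma$ vertices of $X$ is missed by at least $\rho+1$ of them. The number of such colours is therefore at most
\[\frac{\rho(\gamma+\rho)}{\rho+1}\leq\gamma+\rho.\]
This leaves at least $k-\gamma\geq k-s=p$ colours, each available for at least $\gamma$ singletons. By~\ref{O3}, none of them has an obstruction.
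\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Conclusion}
\label{concl}

The proof can be read as an algorithm. The argument for Lemma~\ref{count} shows that only two sets $J$ need to be tried: the $p$ colours lying in the most lists, and the $p$ colours lying in the most lists of singletons. Every other step is greedy or computes a bipartite matching, and each appeal to Proposition~\ref{minimal} reduces the problem to a single smaller instance. So, given a $k$-colouring of a graph on at most $2k+1$ vertices and lists of size $k$, an acceptable colouring can be found in polynomial time.

The proof of Lemma~\ref{hall} changes colours that have already been assigned. Like its predecessor, our argument therefore does not apply to the on-line choice number $\ch^{\mathrm{OL}}$, for which the lists are revealed one colour at a time and all decisions are final. To our knowledge the following remains open, and Sikora~\cite{Sikora} has recently shown that the Alon--Tarsi number alone cannot settle it.

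\begin{OLOC}[Huang, Wong and Zhu~\cite{HWZ}]
Every graph $G$ with at most $2\chi(G)$ vertices satisfies $\ch^{\mathrm{OL}}(G)=\chi(G)$.
\end{OLOC}

\begin{thebibliography}{NWWZ15}

\bibitem[EOOS02]{EOOS}
H.~Enomoto, K.~Ohba, K.~Ota and J.~Sakamoto.
Choice number of some complete multi-partite graphs.
\emph{Discrete Math.}, 244:55--66, 2002.

\bibitem[ERT80]{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem[Hal35]{Hall}
P.~Hall.
On representatives of subsets.
\emph{J. London Math. Soc.}, 10:26--30, 1935.

\bibitem[HWZ12]{HWZ}
P.-Y. Huang, T.-L. Wong and X.~Zhu.
Application of polynomial method to on-line list colouring of graphs.
\emph{European J. Combin.}, 33:872--883, 2012.

\bibitem[Kie00]{Kierstead}
H.~A. Kierstead.
On the choosability of complete multipartite graphs with part size three.
\emph{Discrete Math.}, 211:255--259, 2000.

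\bibitem[KSW11]{KSW}
A.~V. Kostochka, M.~Stiebitz and D.~R. Woodall.
Ohba's conjecture for graphs with independence number five.
\emph{Discrete Math.}, 311:996--1005, 2011.

\bibitem[Noe13]{Noel}
J.~A. Noel.
\emph{Choosability of Graphs with Bounded Order: Ohba's Conjecture and Beyond}.
Master's thesis, McGill University, 2013. arXiv:1309.0225.

\bibitem[NRW15]{NRW}
J.~A. Noel, B.~A. Reed and H.~Wu.
A proof of a conjecture of Ohba.
\emph{J. Graph Theory}, 79:86--102, 2015.

\bibitem[NWWZ15]{NWWZ}
J.~A. Noel, D.~B. West, H.~Wu and X.~Zhu.
Beyond Ohba's Conjecture: a bound on the choice number of $k$-chromatic graphs with $n$ vertices.
\emph{European J. Combin.}, 43:295--305, 2015.

\bibitem[Ohb02]{Ohba}
K.~Ohba.
On chromatic-choosable graphs.
\emph{J. Graph Theory}, 40:130--135, 2002.

\bibitem[RS02]{RS2}
B.~Reed and B.~Sudakov.
List colouring of graphs with at most $(2-o(1))\chi$ vertices.
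In \emph{Proceedings of the International Congress of Mathematicians (Beijing, 2002)}, Vol.~III. arXiv:math/0304467.

\bibitem[RS04]{RS1}
B.~Reed and B.~Sudakov.
List colouring when the chromatic number is close to the order of the graph.
\emph{Combinatorica}, 25:117--123, 2004.

\bibitem[Sik26]{Sikora}
W.~Sikora.
An Alon--Tarsi analogue of Ohba's theorem.
arXiv:2611.37757, 2026.

\bibitem[Viz76]{Vizing}
V.~G. Vizing.
Coloring the vertices of a graph in prescribed colors (in Russian).
\emph{Diskret. Analiz}, 29:3--10, 1976.

\bibitem[ZZ22]{ZZ}
J.~Zhu and X.~Zhu.
Minimum non-chromatic-choosable graphs with given chromatic number.
arXiv:2201.02060, 2022.

\end{thebibliography}

\end{document}
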